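# Explicit almost randomizing channels with $d^{3/2+o(1)}$ Kraus operators, and the sharp bound for random ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum channel on $\mathbb C^d$ is $\varepsilon$-randomizing if it maps every state to within $\varepsilon/d$ of $I/d$ in operator norm. Random constructions use about $d$ Kraus operators, but deterministic ones have remained at about $d^2$. We construct explicit $\varepsilon$-randomizing channels with $O(d^{3/2}\log d/\varepsilon^2)$ Kraus operators, which are Pauli operators when $d=2^n$. The construction rests on an exact identity for the Pauli coefficients of a pure state on an elliptic cone. We also show that the number of independent random Pauli operators required is $\Theta(d\log^2d/\varepsilon^2)$. This closes the gap between Aubrun's bounds $d\log d$ and $d\log^6d/\varepsilon^2$, and extends to the low-rank restricted isometry property.

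## 1. Introduction

Throughout, $d\ge2$ and $0<\varepsilon<1$. We write $\|\cdot\|_p$ for the Schatten norm and $C$ for absolute constants. A channel $\Phi$ on $\mathbb C^d$ is *$\varepsilon$-randomizing* if
$$\|\Phi(\rho)-I/d\|_\infty\le\varepsilon/d\qquad\text{for every state }\rho .$$
Such a channel needs at least $d$ Kraus operators, and exact randomization needs $d^2$.

### Previous results

Hayden, Leung, Shor and Winter [HLSW] showed that $O(d\log d/\varepsilon^2)$ Haar-random unitaries suffice. Aubrun [A] improved this to $O(d/\varepsilon^2)$. Haar unitaries cannot be implemented efficiently, which leaves two problems.

*Explicit constructions.* Ambainis and Smith [AS] and Dickinson and Nayak [DN] constructed nearly optimal Pauli channels for the weaker requirement $\|\Phi(\rho)-I/d\|_1\le\varepsilon$. For the operator norm, I know of no earlier explicit construction with $d^{2-c}$ Kraus operators for any fixed $c>0$.

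Winter's observation [W] explains the difficulty. If $\Phi$ is an average of $N$ unitary conjugations, then $\Phi\otimes\overline\Phi$ has an output of norm at least $1/N$. So a proof that $\|\Phi(\rho)\|_\infty\le C/d$ forces $N\ge d^2/C^2$ whenever its bound is multiplicative under this tensor product.

*Random Pauli operators.* A probability measure on the unitary group is *isotropic* if $\mathbb E|\operatorname{tr}UA|^2=\|A\|_2^2/d$ for all $A$. The uniform measure on Pauli operators is an example. Aubrun [A] proved that $O(d\log^6d/\varepsilon^2)$ samples from any isotropic measure suffice, and that order $d\log d$ can be necessary. Liu [L] proved that $O(rd\log^6d/\varepsilon^2)$ random Pauli measurements have the rank-$r$ restricted isometry property. This is still the bound recorded in the survey [QWZ].

### New results

**Theorem 1 (explicit channels).** *Let $d=2^n$. There are $n$-qubit Pauli operators $P_{s_1},\dots,P_{s_N}$ such that*
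$$\rho\mapsto\frac1N\sum_{i=1}^NP_{s_i}\rho P_{s_i}$$
*is $\varepsilon$-randomizing, with either of the following guarantees.*

1. *$N\le Cd^{3/2}n/\varepsilon^2$, and the list is computed deterministically in time $\operatorname{poly}(d,1/\varepsilon)$.*
2. *$N\le Cd^{3/2}n^2/\varepsilon^2$, and $s_i$ is computed deterministically from $i$ in time $\operatorname{poly}(n,\log(1/\varepsilon))$.*

Part 2 is an efficient encryption scheme for $n$ qubits, secure in the operator-norm sense of [HLSW]. Its key has $\frac32n+2\log_2(n/\varepsilon)+O(1)$ bits, where the quantum one-time pad uses $2n$.

Section 3 extends the construction to every dimension. It also derives explicit low-rank restricted isometries, large violations of Rényi entropy additivity, and tensors with nearly minimal injective norm.

**Theorem 2 (random channels).** *Let $1\le r\le d$, and let $U_1,\dots,U_N$ be independent samples from an isotropic measure. Consider the property*
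$$\Big|\frac dN\sum_{i=1}^N|\operatorname{tr}U_iA|^2-\|A\|_2^2\Big|\le\varepsilon\|A\|_2^2\quad\text{whenever }\|A\|_1\le\sqrt r\,\|A\|_2. \tag{1}$$

1. *If $N\ge C\varepsilon^{-2}rd\log d\,\log(d/\varepsilon)$, then (1) holds with probability at least $1-\exp(-\varepsilon^2N/(14rd))$.*
2. *Let $d,r$ be powers of $2$, and let the $U_i$ be uniform Pauli operators. If $N\le\frac1{64}\varepsilon^{-2}rd\,(\log_2(d/r))^2$, then (1) fails for some matrix of rank $r$, with probability tending to $1$ as $d/r\to\infty$.*

For $r=1$, property (1) says exactly that $\rho\mapsto N^{-1}\sum U_i\rho U_i^\dagger$ is $\varepsilon$-randomizing. So the optimal power of the logarithm in the theorems of Aubrun and Liu is $2$. More precisely, for Pauli operators the threshold has order $rd\log^2d/\varepsilon^2$ whenever $\varepsilon\ge1/d$ and $r\le d^{0.99}$.

The upper bound follows from a general inequality. Below, $\xi_i$ denote independent uniform signs.

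**Theorem 3.** *Let $E$ be a finite-dimensional real normed space. Suppose that $\lambda\ge1$ and*
$$\tfrac12\big(\|u+v\|^2+\|u-v\|^2\big)\le\|u\|^2+\lambda^2\|v\|^2\qquad(u,v\in E^*). \tag{2}$$
*Let $N\ge2$, let $x_1,\dots,x_N$ lie in the unit ball of $E^*$, and let $T$ be a nonempty subset of the unit ball of $E$. Then*
$$\mathbb E\sup_{y\in T}\Big|\sum_{i=1}^N\xi_i\,x_i(y)^2\Big|\le C\lambda\sqrt{\log N}\;\sup_{y\in T}\Big(\sum_{i=1}^Nx_i(y)^2\Big)^{1/2}.$$

For the ball of a Hilbert space this is Rudelson's inequality [R]. Guédon, Mendelson, Pajor and Tomczak-Jaegermann [GMPT] proved a Banach space version with a higher power of $\lambda$.

### Sources of ideas

The cone in Section 2 defines the classical strongly regular graph $\mathrm{VO}_4^-(q)$, and Lemma 4 is its known spectrum. Kümmerle and Mixon [KM] recently combined this graph with an incidence theorem of Zahl to construct explicit restricted isometries for sparse vectors. We combine it with the Fourier self-duality of the squared Pauli coefficients of a pure state (see [GNW]), and with small-bias sets as in [AS].

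The proof of Theorem 3 uses a descent in which one potential pays for corrections at all scales. Burstein, Iosevich and Krause [BIK1, BIK2] developed this device for bounded orthonormal systems. They obtained the optimal restricted isometry bound for Walsh matrices at fixed distortion. Their dependence on $\varepsilon$ is $\varepsilon^{-5}$, and they remark that $\varepsilon^{-2}\log(2/\varepsilon)$ is attainable. Here the descent only locates dyadic level sets, and a contraction argument on each set gives $\varepsilon^{-2}$.

The lower bound in Theorem 2 adapts the subspace counting of Błasiok, Lopatto, Luh, Marcinek and Rao [BLLMR].

## 2. The explicit construction

### Pauli operators

Let $d=2^n$. Index the Hermitian $n$-qubit Pauli operators $P_s$ by $s\in\mathbb F_2^{2n}$, equipped with its standard symplectic form $[\cdot,\cdot]$. Then
$$P_0=I,\qquad P_sP_t=(-1)^{[s,t]}P_tP_s,\qquad\operatorname{tr}P_sP_t=d\,\mathbf 1_{s=t}.$$
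For a list $S$ in $\mathbb F_2^{2n}$, with repetitions allowed, put
$$\Phi_S(\rho)=\frac1{|S|}\sum_{s\in S}P_s\rho P_s,\qquad\widehat S(t)=\sum_{s\in S}(-1)^{[s,t]} .$$
Thus $\Phi_S(P_t)=\widehat S(t)P_t/|S|$.

For a unit vector $x$, let $\chi_x(t)=\langle x,P_tx\rangle\in\mathbb R$. Since $xx^\dagger=d^{-1}\sum_t\chi_x(t)P_t$, we have
$$\chi_x(0)=1,\qquad\sum_t\chi_x(t)^2=d. \tag{3}$$
The same expansion gives, for unit vectors $x,y$,
$$\sum_{s\in S}|\langle y,P_sx\rangle|^2=|S|\,\langle y,\Phi_S(xx^\dagger)y\rangle=\frac1d\sum_t\widehat S(t)\chi_x(t)\chi_y(t). \tag{4}$$
By convexity, a channel $\Phi$ is $\varepsilon$-randomizing if and only if $|d\langle y,\Phi(xx^\dagger)y\rangle-1|\le\varepsilon$ for all unit $x,y$.

### The elliptic cone

Let $n$ be even and $q=2^{n/2}$, so that $d=q^2$. On $V=\mathbb F_q\times\mathbb F_q\times\mathbb F_{q^2}$, define the $\mathbb F_q$-valued quadratic form
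$$Q(a,b,z)=ab+z^{q+1}.$$
Its polar form $\beta(v,w)=Q(v+w)+Q(v)+Q(w)$ is
$$\beta\big((a,b,z),(a',b',z')\big)=ab'+a'b+z(z')^q+z^qz',$$
which is alternating and nondegenerate.

Let $\operatorname{Tr}:\mathbb F_q\to\mathbb F_2$ be the field trace. Then $\operatorname{Tr}\beta$ is a symplectic form on the $2n$-dimensional $\mathbb F_2$-space $V$. Choosing a symplectic basis, we identify $V$ with $\mathbb F_2^{2n}$ so that $[v,w]=\operatorname{Tr}\beta(v,w)$.

Let $\Gamma=\{v\in V:Q(v)=0\}$. It consists of the points $(a,z^{q+1}/a,z)$ with $a\ne0$ and the points $(0,b,0)$. Hence
$$|\Gamma|=q^3-q^2+q\le d^{3/2}.$$

**Lemma 4.** *For every $w\in V$,*
$$\widehat\Gamma(w)=q^3\,\mathbf 1_{w=0}-q^2\,\mathbf 1_{w\in\Gamma}+q .$$

*Proof.* Write $\psi(c)=(-1)^{\operatorname{Tr}c}$, and let $\alpha\in\mathbb F_q^*$. We have $\sum_{a,b}\psi(\alpha ab)=q$. The norm $z\mapsto z^{q+1}$ takes every value in $\mathbb F_q^*$ exactly $q+1$ times, so
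$$\sum_z\psi(\alpha z^{q+1})=1-(q+1)=-q.$$
Therefore $\sum_v\psi(\alpha Q(v))=-q^2$. Since $\alpha Q(v+w/\alpha)=\alpha Q(v)+\beta(v,w)+Q(w)/\alpha$, it follows that
$$\sum_v\psi\big(\alpha Q(v)+\beta(v,w)\big)=-q^2\,\psi(Q(w)/\alpha).$$
For $\alpha=0$ the sum on the left equals $q^4\mathbf 1_{w=0}$. Using $\mathbf 1_{v\in\Gamma}=q^{-1}\sum_{\alpha\in\mathbb F_q}\psi(\alpha Q(v))$, we obtain
$$\widehat\Gamma(w)=q^3\mathbf 1_{w=0}-q\sum_{\alpha\ne0}\psi(Q(w)/\alpha)=q^3\mathbf 1_{w=0}-q\,(q\mathbf 1_{w\in\Gamma}-1).\qquad\square$$

The large nontrivial Fourier coefficients of $\Gamma$ are all negative. This fails for $\Gamma\times\Gamma$, which is how the argument avoids the tensor product obstruction.

**Proposition 5.** *For every unit vector $x\in\mathbb C^d$,*
$$\sum_{s\in\Gamma}\langle x,P_sx\rangle^2=\sqrt d .$$

*Proof.* Call the sum $\sigma$. Apply (4) with $y=x$, followed by Lemma 4 and (3):
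$$\sigma=\frac1{q^2}\sum_t\widehat\Gamma(t)\chi_x(t)^2=\frac{q^3-q^2\sigma+q\cdot q^2}{q^2}=2q-\sigma .$$
Hence $\sigma=q$. $\square$

For $q=2$, the nonzero points of $\Gamma$ give five anticommuting matrices on $\mathbb C^4$. In that case Proposition 5 is the identity behind the Hopf map $S^7\to S^4$.

Call a list $B$ *$\eta$-biased* if $|\widehat B(t)|\le\eta|B|$ for all $t\ne0$. Let $\Gamma+B$ denote the list of all $|\Gamma||B|$ sums.

**Proposition 6.** *If $B$ is $\eta$-biased, then every state $\rho$ satisfies*
$$\|\Phi_{\Gamma+B}(\rho)-I/d\|_\infty\le2\eta/d.$$
*In particular, taking $B=(0)$ and $\eta=1$ gives*
$$\|\Phi_\Gamma(\rho)\|_\infty\le3/d. \tag{5}$$

*Proof.* Let $x$ be a unit vector. By Proposition 5 and (3), the function $\chi_x^2$ has total mass $q-1$ on $\Gamma\setminus\{0\}$ and total mass $q^2-q$ outside $\Gamma$. Lemma 4 therefore gives
$$\sum_{t\ne0}|\widehat\Gamma(t)|\,\chi_x(t)^2=(q^2-q)(q-1)+q(q^2-q)\le2|\Gamma| .$$
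We have $\widehat{\Gamma+B}=\widehat\Gamma\,\widehat B$. So for unit $x,y$, formula (4) and the Cauchy–Schwarz inequality yield
$$\big|d\langle y,\Phi_{\Gamma+B}(xx^\dagger)y\rangle-1\big|\le\frac\eta{|\Gamma|}\sum_{t\ne0}|\widehat\Gamma(t)|\,|\chi_x(t)|\,|\chi_y(t)|\le2\eta .\qquad\square$$

### Proof of Theorem 1

First let $n$ be even, and put $\eta=\varepsilon/2$. Binary fields can be constructed in deterministic polynomial time [S], and a symplectic basis is found by linear algebra. The parametrization of $\Gamma$ above then gives its $i$-th element in time $\operatorname{poly}(n)$. By Proposition 6 it remains to supply $B$. We recall two standard constructions.

For part 1, choose $b_1,b_2,\dots$ successively, with $b_j$ minimizing
$$\sum_{t\ne0}\cosh\Big(\eta\sum_{i\le j}(-1)^{[b_i,t]}\Big).$$
Averaging over $b_j$ multiplies the previous value by $\cosh\eta\le e^{\eta^2/2}$. After $M$ steps we therefore have $e^{\eta|\widehat B(t)|}\le2d^2e^{M\eta^2/2}$ for all $t\neq0$. So $B$ is $\eta$-biased when $M=\lceil2\eta^{-2}\log(2d^2)\rceil$.

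For part 2, use the construction of [AGHP]. Let $\ell=\lceil\log_2(2n/\eta)\rceil$, and let $B$ list the vectors $(\operatorname{Tr}(u^jv))_{0\le j<2n}$ for $u,v\in\mathbb F_{2^\ell}$. A nonzero linear functional takes the value $\operatorname{Tr}(vf(u))$ on such a vector, where $f$ is a nonzero polynomial of degree less than $2n$. Its bias is the proportion of $u$ with $f(u)=0$, which is at most $\eta$. Also $|B|=4^\ell\le64n^2/\varepsilon^2$.

If $n\ge3$ is odd, take the channel $\Phi$ for $n-1$ qubits and apply an independent uniform Pauli operator to the last qubit. The resulting channel is $\rho\mapsto\Phi(\operatorname{tr}_n\rho)\otimes I/2$. It is $\varepsilon$-randomizing and has four times as many operators. For $n=1$, use all four Pauli operators. $\square$

## 3. Consequences

**Corollary 7 (all dimensions).** *For every $d$ there is an explicit $\varepsilon$-randomizing channel on $\mathbb C^d$ with $O(d^{3/2}\log d/\varepsilon^2)$ Kraus operators.*

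*Proof.* Choose a power of two $D\in[d,2d)$, and let $J:\mathbb C^d\to\mathbb C^D$ be the inclusion. Apply Theorem 1 in dimension $D$ with error $\delta=\varepsilon/3$, and put
$$A_i=\sqrt{D/(dN)}\,J^\dagger P_{s_i}J.$$
For unit $x,y$ we have $d\sum_i|\langle y,A_ix\rangle|^2\in[1-\delta,1+\delta]$. Summing over $y$ in an orthonormal basis shows that $G=\sum A_i^\dagger A_i$ has spectrum in $[1-\delta,1+\delta]$.

The operators $A_iG^{-1/2}$ therefore define a channel $\Phi$, and
$$1-\varepsilon\le\frac{1-\delta}{1+\delta}\le d\langle y,\Phi(xx^\dagger)y\rangle\le\frac{1+\delta}{1-\delta}\le1+\varepsilon.\qquad\square$$

**Corollary 8 (explicit low-rank restricted isometries).** *For $d=2^n$ there is an explicit list of $O(r^2d^{3/2}\log d/\varepsilon^2)$ Pauli operators satisfying (1).*

*Proof.* Apply Theorem 1 with error $\delta=\varepsilon/(4r)$, and define
$$H(A,A')=\frac dN\sum_i\operatorname{tr}(P_{s_i}A)\,\overline{\operatorname{tr}(P_{s_i}A')}-\operatorname{tr}(A'^\dagger A).$$
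Then $|H(xy^\dagger,xy^\dagger)|\le\delta|x|^2|y|^2$ for all $x,y$.

Given unit vectors $x_1,x_2,y_1,y_2$, take $x=x_1+\zeta x_2$ and $y=y_1+\zeta'y_2$, with $\zeta,\zeta'$ independent and uniform on the unit circle. The Fourier coefficient of $\bar\zeta\zeta'$ in $H(xy^\dagger,xy^\dagger)$ is $H(x_1y_1^\dagger,x_2y_2^\dagger)$. Its modulus is thus at most $\delta\,\mathbb E|x|^2\,\mathbb E|y|^2=4\delta$. The singular value decomposition now gives $|H(A,A)|\le4\delta\|A\|_1^2$, which implies (1). $\square$

Let $S_p^{\min}$ denote the minimum output Rényi entropy, in bits.

**Corollary 9 (non-additivity).** *For even $n$ and $p>4$, the $n$-qubit Pauli channel $\Phi_\Gamma$ satisfies*
$$2S_p^{\min}(\Phi_\Gamma)-S_p^{\min}(\Phi_\Gamma\otimes\Phi_\Gamma)\ge\frac{p-4}{2(p-1)}\,n-2\log_23 .$$

*Proof.* We argue as in [W]. By (5), $S_p^{\min}(\Phi_\Gamma)\ge n-\log_23$. The standard maximally entangled vector is an eigenvector of every $P_s\otimes P_s$. Its output under $\Phi_\Gamma\otimes\Phi_\Gamma$ therefore has an eigenvalue at least $1/|\Gamma|\ge2^{-3n/2}$, and so has Rényi entropy at most $\frac p{p-1}\cdot\frac{3n}2$. $\square$

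Explicit channels with unbounded gaps are known for a much wider range of $p$ [SG, ZCW]. The feature of Corollary 9 is the size of the gap, which for large $p$ is nearly half the number of input qubits.

**Corollary 10 (tensors of small injective norm).** *Let $d$ be a power of $4$ and $k$ a power of $2$. There is an explicit unit vector $\Omega\in(\mathbb C^d)^{\otimes k}$ such that all unit vectors $x_1,\dots,x_k$ satisfy*
$$|\langle\Omega,x_1\otimes\dots\otimes x_k\rangle|^2\le12^{k}\,d^{-k+k^{0.585}} .$$

The exponent of $d$ cannot be smaller than $-k+1$. The usual bound by the largest Schmidt coefficient across a bipartition never gives an exponent below $-k/2$.

*Proof.* Let $D\ge4$ be a power of $4$, and let $\Gamma$ be the cone for dimension $D$. Let $D'\ge4$ be the largest power of $4$ not exceeding $|\Gamma|$. Using the first $D'$ elements $s$ of $\Gamma$, define
$$F_D:\mathbb C^D\otimes\mathbb C^D\to\mathbb C^{D'},\qquad F_D(x\otimes y)=D^{-1/2}\,(y^{\mathsf T}P_sx)_s .$$
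The rows of $F_D$ are orthonormal. By (4) and (5),
$$|F_D(x\otimes y)|^2\le12D'D^{-2}|x|^2|y|^2.$$

Write $k=2^h$, and set $D_0=d$ and $D_{j+1}=D_j'$. Compose these maps along a complete binary tree. The result $F:(\mathbb C^d)^{\otimes k}\to\mathbb C^{D_h}$ has orthonormal rows, and induction on $h$ gives
$$|F(x_1\otimes\dots\otimes x_k)|^2\le12^{k-1}D_h\,d^{-k}.$$
Finally, $D_h\le d^{(3/2)^h}\le d^{k^{0.585}}$. Take $\Omega=F^\dagger e_1$. $\square$

## 4. Proof of Theorem 3

Put
$$R=\sup_{y\in T}\Big(\sum_ix_i(y)^2\Big)^{1/2},\qquad J=\lceil\log_2N\rceil,\qquad\tau_j=2^{-j}.$$

**Step 1: encoding a point by a descent.** Let $\Psi(u)=\|u\|^2/2$ on $E^*$. For each $u$, fix a subgradient $z(u)\in E$ of $\Psi$ at $u$. Combining $\Psi(u-v)\ge\Psi(u)-v(z(u))$ with (2) gives
$$\Psi(u+v)\le\Psi(u)+v(z(u))+\lambda^2\|v\|^2. \tag{6}$$

Given $y\in T$, start from $u=0$ and run stages $j=0,\dots,J$, never resetting $u$. In stage $j$, as long as some $i$ satisfies $|x_i(y-z(u))|>\tau_j$, do the following:

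- take the least such $i$, and let $\sigma$ be the sign of $x_i(y-z(u))$;
- replace $u$ by $u+\sigma\tau_jx_i/(2\lambda^2)$;
- write down the symbol $(i,\sigma)$.

When no such $i$ remains, write a stop symbol and end the stage.

The potential $\Psi(u)-u(y)+\frac12$ starts at $\frac12$, and it is nonnegative because $\|y\|\le1$. By (6), each update in stage $j$ lowers it by at least $\tau_j^2/(4\lambda^2)$. So the procedure terminates, and the numbers $M_j$ of updates in the stages satisfy $\sum_j\tau_j^2M_j\le2\lambda^2$.

Let $w_j(y)$ be the word written by the end of stage $j$. Its alphabet has $2N+1$ symbols, and its length is $|w_j(y)|=j+1+\sum_{k\le j}M_k$. Summing geometric series gives
$$\sum_{j=0}^J\tau_j^2\,|w_j(y)|\le\frac{16}9+\frac43\cdot2\lambda^2\le5\lambda^2. \tag{7}$$

**Step 2: level sets.** A word $w=w_j(y)$ determines $j$. It also determines the values $u_0,\dots,u_j$ of $u$ at the ends of stages $0,\dots,j$. Hence it determines the set
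$$I(w)=\big\{i:\ |x_i(z(u_j))|\ge2\tau_j\ \text{ and }\ |x_i(z(u_k))|<2\tau_k\text{ for all }k<j\big\}.$$

For fixed $y$, the sets $I(w_j(y))$, $0\le j\le J$, are disjoint. Since $|x_i(y-z(u_k))|\le\tau_k$ and $|x_i(y)|\le1$, we have
$$\tau_j\le|x_i(y)|\le6\tau_j\qquad\text{for }i\in I(w_j(y)). \tag{8}$$
In particular,
$$\sum_j\tau_j^2\,|I(w_j(y))|\le R^2. \tag{9}$$
An index lying in none of these sets has $|x_i(y)|\le3\tau_J\le3/N$. The sum of $x_i(y)^2$ over all such indices is therefore at most $3R$.

**Step 3: a single word.** For each word $w$ that occurs at the end of a stage $j$, define
$$Z_w=\sup\Big\{\Big|\sum_{i\in I(w)}\xi_i\,x_i(y)^2\Big|:\ y\in T,\ w_j(y)=w\Big\}.$$
The words and the sets $I(w)$ do not depend on the signs $\xi_i$.

We use the contraction principle [LT, Theorem 4.12]. It states that if $\varphi$ is $K$-Lipschitz with $\varphi(0)=0$, then for any bounded set of vectors $t$,
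$$\mathbb E\sup_t\Big|\sum\xi_i\varphi(t_i)\Big|\le2K\,\mathbb E\sup_t\Big|\sum\xi_it_i\Big| .$$
By (8), we may apply it with $\varphi(t)=\min(t^2,36\tau_j^2)$ and $K=12\tau_j$. Iterating (2) gives $\mathbb E\|\sum_{i\in I}\xi_ix_i\|^2\le\lambda^2|I|$ for every index set $I$. Hence
$$\mathbb EZ_w\le24\lambda\tau_j\sqrt{|I(w)|}.$$

Changing one sign $\xi_i$ with $i\in I(w)$ changes $Z_w$ by at most $72\tau_j^2$. The bounded differences inequality thus gives, for $a\ge0$,
$$\mathbb P\Big(Z_w>\tau_j\sqrt{|I(w)|}\,\big(24\lambda+72\tau_j\sqrt a\big)\Big)\le e^{-a}. \tag{10}$$

**Step 4: all words.** Fix $b\ge0$, and apply (10) with $a=|w|\log(4N+2)+b$. The failure probabilities sum to at most
$$\sum_{\ell\ge1}(2N+1)^\ell(4N+2)^{-\ell}e^{-b}=e^{-b}.$$
Outside this exceptional event, Cauchy–Schwarz together with (7) and (9) shows that every $y\in T$ satisfies
$$\begin{aligned}\Big|\sum_i\xi_ix_i(y)^2\Big|&\le3R+\sum_{j=0}^JZ_{w_j(y)}\\&\le R\Big(3+24\lambda\sqrt{J+1}+72\sqrt{5\lambda^2\log(4N+2)+4b/3}\Big).\end{aligned}$$
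Integrating this tail bound in $b$ proves the theorem. $\square$

## 5. Proof of Theorem 2

In both parts, put $m=N/(rd)$.

### The upper bound

Let $T=\{A:\|A\|_1\le1,\ \|A\|_2^2=1/r\}$, and let $f_A(U)=|\operatorname{tr}UA|^2$. For $A\in T$ we have $0\le f_A\le1$, and isotropy gives $\mathbb Ef_A(U_i)=1/(rd)$. By homogeneity, (1) is equivalent to $Y\le\varepsilon m$, where
$$Y=\sup_{A\in T}\Big|\sum_if_A(U_i)-m\Big| .$$

Let $p'=2+\log d$, and let $p$ be the conjugate exponent. Take $E$ to be the $d\times d$ complex matrices with the norm $\|\cdot\|_p$, regarded as a real space. Then $T$ lies in the unit ball of $E$. By the Ball–Carlen–Lieb inequality [BCL], the dual norm $\|\cdot\|_{p'}$ satisfies (2) with $\lambda^2=p'-1$. Every unitary has $\|U\|_{p'}\le e$.

Symmetrize, and then apply Theorem 3, conditionally on the $U_i$, to each of the two families of functionals
$$A\mapsto e^{-1}\operatorname{Re}\operatorname{tr}U_iA,\qquad A\mapsto e^{-1}\operatorname{Im}\operatorname{tr}U_iA .$$
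With $h=\log d\,\log N$, this and Jensen's inequality give
$$\mathbb EY\le2\,\mathbb E\sup_{A\in T}\Big|\sum_i\xi_if_A(U_i)\Big|\le C\sqrt h\;\mathbb E\sqrt{m+Y}\le C\sqrt{h(m+\mathbb EY)} .$$
Hence $\mathbb EY\le C(h+\sqrt{hm})$.

Suppose that $N\ge N_0=C_0\varepsilon^{-2}rd\log d\,\log(d/\varepsilon)$. We have $\log N_0\le\log C_0+4\log(d/\varepsilon)$, and $(\log N)/N$ is decreasing for $N\ge3$. Therefore
$$\frac h{\varepsilon^2m}\le\frac{4+\log_2C_0}{C_0}.$$
For a large enough absolute constant $C_0$, it follows that $\mathbb EY\le\varepsilon m/4$.

The centered functions $\pm(f_A-\mathbb Ef_A)$ are bounded by $1$ and have variance at most $m/N$. For such a class, Bousquet's form of Talagrand's inequality [B] states that
$$\mathbb P(Y\ge\mathbb EY+t)\le\exp\Big(-\frac{t^2}{2(m+2\mathbb EY)+2t/3}\Big).$$
Taking $t=\varepsilon m/2$ gives $\mathbb P(Y>\varepsilon m)\le\exp(-\varepsilon^2m/14)$. $\square$

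### The lower bound

Write $d=2^n$, $r=2^{n-k}$ and $U_i=P_{s_i}$. The hypothesis is $m\le k^2/(64\varepsilon^2)$. All limits below are taken as $k\to\infty$, uniformly in the other parameters.

**Test matrices.** For a symmetric $k\times k$ matrix $M$ over $\mathbb F_2$, let
$$L_M=\{((u,0),(Mu,0)):u\in\mathbb F_2^k\}\subset\mathbb F_2^n\times\mathbb F_2^n .$$
This is an isotropic subspace of density $\gamma=2^k/d^2=1/(rd)\le2^{-k}$.

The commuting operators $P_s$, $s\in L_M$, have a joint eigenprojection $\Pi_M=2^{-k}\sum_{s\in L_M}\pm P_s$ of rank $r$. For $a\in\mathbb F_2^{2n}$, the rank-$r$ matrix $A=P_a\Pi_M$ satisfies $|\operatorname{tr}P_sA|=r\,\mathbf 1_{s\in a+L_M}$. Consequently
$$\frac d{N\|A\|_2^2}\sum_i|\operatorname{tr}P_{s_i}A|^2=\frac{\#\{i:s_i\in a+L_M\}}m. \tag{11}$$

If $m<1$, one of the $rd$ cosets of $L_M$ contains no sample, and (1) fails. So assume $m\ge1$, and put
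$$\theta=\frac k{4\sqrt m}\le\frac k4,\qquad X_M=\#\{i:s_i\in L_M\}.$$
The hypothesis gives $\theta/2\ge\varepsilon$. By (11), it suffices to show that the event
$$\mathcal E=\Big\{\max_MX_M>(1+\theta/2)m\Big\}$$
has probability tending to $1$.

**A planted law.** Define a law $\nu$ on $(s_1,\dots,s_N)$ as follows. Choose $M$ uniformly. Then draw the $s_i$ independently, each with density $1+\theta(\mathbf 1_{L_M}-\gamma)$ relative to the uniform measure. This density is nonnegative because $\theta\gamma<1$.

Given $M$, the count $X_M$ is binomial. For $k\ge2$ its mean is $m+\theta m(1-\gamma)\ge m+\frac34\theta m$, and its variance is at most $(1+\theta)m$. Chebyshev's inequality gives
$$\nu(\mathcal E^c)\le\frac{16(1+\theta)}{\theta^2m}\le\frac{256(1+k/4)}{k^2}\to0 .$$

**Comparison with the uniform law.** Let $\Lambda$ be the density of $\nu$ relative to the uniform law, and let $M,M'$ be independent uniform symmetric matrices. Since $|L_M\cap L_{M'}|=2^{k-\operatorname{rank}(M-M')}$, we have
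$$\begin{aligned}\mathbb E\Lambda^2&=\mathbb E_{M,M'}\Big(1+\theta^2\big(\gamma\,2^{-\operatorname{rank}(M-M')}-\gamma^2\big)\Big)^N\\&\le\mathbb E_M\exp\Big(\frac{k^2}{16}\,2^{-\operatorname{rank}M}\Big).\end{aligned}$$

A matrix of rank at most $k/8$ is the product of a $k\times\lfloor k/8\rfloor$ matrix and a $\lfloor k/8\rfloor\times k$ matrix. So there are at most $2^{k^2/4}$ such matrices, while there are $2^{k(k+1)/2}$ symmetric ones. Hence
$$\mathbb E\Lambda^2\le\exp\Big(\frac{k^2}{16}2^{-k/8}\Big)+2^{-k^2/4}e^{k^2/16}\to1 .$$
As $\mathbb E\Lambda=1$, we get $\mathbb E|\Lambda-1|\to0$. Thus $\mathcal E$ has probability tending to $1$ under the uniform law as well. $\square$

## 6. What remains open

Theorem 1 does not reach the optimal exponent $1$. The exponent $3/2$ is the limit of the one-sided Fourier estimate on which the construction depends, as the following computation shows.

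Let $S$ be a list of length $N$, and put $a(t)=\widehat S(t)/N$. Suppose that $a(t)\le\kappa/d$ for all $t\ne0$, where $\kappa$ is fixed. The cone satisfies this with $\kappa=2$. Both $\sum a$ and $\sum a^3$ equal $d^2$ times a probability, so they are nonnegative. Therefore
$$\sum|a|\le2(1+\kappa d),\qquad\sum|a|^3\le2(1+\kappa^3/d).$$
Parseval's identity gives $\sum a^2\ge d^2/N$, and Cauchy–Schwarz then forces $N\ge c(\kappa)\,d^{3/2}$ for some $c(\kappa)>0$. An explicit construction with $d^{1+o(1)}$ Kraus operators will need a different argument.

## References

[A] G. Aubrun, On almost randomizing channels with a short Kraus decomposition, *Comm. Math. Phys.* 288 (2009).

[AGHP] N. Alon, O. Goldreich, J. Håstad, R. Peralta, Simple constructions of almost $k$-wise independent random variables, *Random Structures Algorithms* 3 (1992).

[AS] A. Ambainis, A. Smith, Small pseudo-random families of matrices: derandomizing approximate quantum encryption, *RANDOM* 2004.

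[B] O. Bousquet, A Bennett concentration inequality and its application to suprema of empirical processes, *C. R. Math.* 334 (2002).

[BCL] K. Ball, E. Carlen, E. Lieb, Sharp uniform convexity and smoothness inequalities for trace norms, *Invent. Math.* 115 (1994).

[BIK1] W. Burstein, A. Iosevich, B. Krause, Fourier ratio and restricted isometry via entropic descent, arXiv:2609.22568.

[BIK2] W. Burstein, A. Iosevich, B. Krause, A hierarchical online-compression approach to proportional subsets of bounded orthonormal systems, arXiv:2610.39025.

[BLLMR] J. Błasiok, P. Lopatto, K. Luh, J. Marcinek, S. Rao, An improved lower bound for sparse reconstruction from subsampled Walsh matrices, *Discrete Analysis* 2023:3.

[DN] P. Dickinson, A. Nayak, Approximate randomization of quantum states with fewer bits of key, *AIP Conf. Proc.* 864 (2006).

[GMPT] O. Guédon, S. Mendelson, A. Pajor, N. Tomczak-Jaegermann, Majorizing measures and proportional subsets of bounded orthonormal systems, *Rev. Mat. Iberoam.* 24 (2008).

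[GNW] D. Gross, S. Nezami, M. Walter, Schur–Weyl duality for the Clifford group with applications, *Comm. Math. Phys.* 385 (2021).

[HLSW] P. Hayden, D. Leung, P. Shor, A. Winter, Randomizing quantum states: constructions and applications, *Comm. Math. Phys.* 250 (2004).

[KM] C. Kümmerle, D. G. Mixon, Explicit restricted isometries with $k=m^{2/3-o(1)}$, arXiv:2611.14475.

[L] Y.-K. Liu, Universal low-rank matrix recovery from Pauli measurements, arXiv:1103.2816.

[LT] M. Ledoux, M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.

[QWZ] Z. Qin, M. B. Wakin, Z. Zhu, Statistical and algorithmic foundations of probing quantum systems with compressive measurements: a review, arXiv:2605.27191.

[R] M. Rudelson, Random vectors in the isotropic position, *J. Funct. Anal.* 164 (1999).

[S] V. Shoup, New algorithms for finding irreducible polynomials over finite fields, *Math. Comp.* 54 (1990).

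[SG] L. Shou, A. V. Gorshkov, A constructive violation of additivity of minimum output von Neumann entropy, arXiv:2609.23946.

[W] A. Winter, The maximum output $p$-norm of quantum channels is not multiplicative for any $p>2$, arXiv:0707.0402.

[ZCW] G. Zhen, R. Chen, X. Wang, Closed-form arbitrary-gap Rényi nonadditivity above any positive order via direct products of free groups and high-girth graphs, arXiv:2610.06533.
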